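\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Quantum R\'enyi entropies in terms of characters\\ of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many copies of a $d$-dimensional quantum state are needed to estimate its R\'enyi entropy of any fixed non-integer order $\alpha$. The answer was previously known up to polylogarithmic factors. At small constant accuracy it is $d^{1+1/\alpha}/\log^{2+2\alpha}d$ for $\alpha<1$ and $d^2/\log^4 d$ for $\alpha>1$. We obtain analogous results for Tsallis entropies. The estimators are built from normalized characters of symmetric groups on cycles, and their variance is controlled by counting factorizations of permutations.

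\medskip
\noindent\textbf{R\'esum\'e.}
Nous d\'eterminons, \`a un facteur constant pr\`es, le nombre de copies d'un \'etat quantique n\'ecessaires pour estimer son entropie de R\'enyi d'ordre non entier fix\'e. Nous traitons aussi les entropies de Tsallis. Les estimateurs sont construits \`a partir de caract\`eres normalis\'es, et leur variance est major\'ee en comptant des factorisations de permutations.
\end{abstract}

\section{Introduction}

\subsection{Quantum states and their entropies}

A \emph{state} is a positive semidefinite $d\times d$ matrix $\rho$ of trace $1$. Its eigenvalues are denoted by $x=(x_1,\dots,x_d)$. Throughout the article $\alpha>0$ is a fixed number which is not an integer. The \emph{R\'enyi} and \emph{Tsallis entropies} of $\rho$ are
\[
H=\frac{\log F}{1-\alpha},\qquad T=\frac{F-1}{1-\alpha},
\qquad\text{where } F=F(\rho)=\sum_j x_j^\alpha .
\]
Let $n_H(d,\eps)$ be the least $n$ for which some measurement of $\rho^{\otimes n}$ returns $H$ up to an additive error $\eps$, with probability at least $2/3$, for every state $\rho$. The number $n_T(d,\eps)$ is defined in the same way.

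\begin{problem}\label{prob}
Find the order of magnitude of $n_H$ and of $n_T$.
\end{problem}

The letters $c,C$ denote positive constants which depend only on $\alpha$ and may change from line to line. The same convention applies to the constants implicit in $\asymp$. We put $L=\log(ed)$.

\subsection{Random Young diagrams and normalized characters}

The group $\Sym(N)$ acts on $(\mathbb C^d)^{\otimes N}$, and the isotypic components are indexed by Young diagrams. Measuring the component in the state $\rho^{\otimes N}$ produces a diagram $\lambda$ with probability $s_\lambda(x)\dim\lambda$, where $s_\lambda$ is the Schur polynomial.

It is convenient to let $N$ be a Poisson variable with mean $n\ge1$. The law of $\lambda$ is then $P_{nx}$, where for a nonnegative vector $a$ with sum $|a|$ we write
\[
P_a(\lambda)=e^{-|a|}\,s_\lambda(a)\,\frac{\dim\lambda}{|\lambda|!}.
\]
Since $N\le100n$ with probability at least $0.99$, this change does not affect the order of our upper bounds.

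The \emph{normalized character} $\Sigma_k^\lambda$ is the scalar by which
\[
Z_k=\sum_{i_1,\dots,i_k\text{ distinct}}(i_1,\dots,i_k)\in\mathbb C[\Sym(N)]
\]
acts in the irreducible representation $\lambda$. It vanishes for $k>N$. For $\pi\in\Sym(N)$, with set of cycles $C(\pi)$, one has
\begin{equation}\label{eq:trace}
\Tr(\pi\rho^{\otimes N})=\prod_{z\in C(\pi)}\sum_j x_j^{|z|}.
\end{equation}
This gives the following standard observation, see \cite{OW}.

\begin{fact}\label{fact}
Under $P_{nx}$ we have $\E\,\Sigma_k^\lambda=n^k\sum_jx_j^k$.
\end{fact}

\subsection{How to read an entropy from the shape of a diagram?}

For a real power series $f=\sum_k a_kt^k$, Fact~\ref{fact} suggests estimating $\sum_j\big(f(x_j)-f(0)\big)$ by
\[
\widehat f=\sum_{k\ge1}a_k\,\frac{\Sigma_k^\lambda}{n^k}.
\]
Do\l\k{e}ga, F\'eray and \'Sniady \cite{DFS} expressed each $\Sigma_k$ explicitly through the Frobenius coordinates of $\lambda$, so $\widehat f$ is an explicit functional of the observed shape. Their method is to pass to diagrams made of rectangles. There a character becomes a sum over pairs of permutations with colored cycles, and each coefficient counts such pairs. A sum of a similar form appears in the variance of $\widehat f$.

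Below, $g[t_1,\dots,t_m]$ denotes the divided difference of $g$, and a \emph{long cycle} is an $m$-cycle in $\Sym(m)$.

\begin{theorem}\label{thm:var}
Suppose that $|a_k|\le B^k/(2k)!$ for some $B$ and all $k\ge1$. Then $\E\widehat f=\sum_j\big(f(x_j)-f(0)\big)$ and $\Var\widehat f=\sum_{m\ge1}V_m$, where
\[
V_m=\frac1{m!\,n^m}\sum_{(\sigma_1,\sigma_2,\phi)}
x_{\phi(1)}\cdots x_{\phi(m)}\;f'[x_{\phi(1)},\dots,x_{\phi(m)}]^2
\]
and the sum runs over the triples such that
\begin{itemize}
\item $\sigma_1,\sigma_2\in\Sym(m)$ are long cycles;
\item the coloring $\phi:\{1,\dots,m\}\to\{1,\dots,d\}$ is constant on each cycle of $\sigma_1\sigma_2$.
\end{itemize}
\end{theorem}

If the spectrum is multirectangular, with $q_i$ repeated $p_i$ times, then $V_m$ is a polynomial in the $p_i$. In this it resembles the Stanley polynomials in \cite{DFS}. A closely related variance expansion for a fixed number of copies was obtained from the quantum Hoeffding decomposition in \cite{CGW,BST}. Theorem~\ref{thm:var} is its Poisson counterpart.

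\subsection{The main result: the optimal number of copies}

\begin{theorem}\label{thm:main}
There is $\eps_0=\eps_0(\alpha)>0$ such that for all $d\ge2$ and $0<\eps\le\eps_0$,
\[
n_H(d,\eps)\asymp
\begin{cases}
\dfrac{d^{1+1/\alpha}}{\eps^{1/\alpha}L^2\,(1+\eps L^{2\alpha})}+\dfrac{d^{1/\alpha-1}}{\eps^2}
&\text{if }\alpha<1,\\[3ex]
\dfrac{d^{2}}{\eps^{1/\alpha}L^2\,(1+\eps^{1/\alpha}L^{2})}+\dfrac{d^{1-1/\alpha}}{\eps^2}
&\text{if }\alpha>1.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:tsallis}
In the same range of parameters,
\begin{align*}
n_T(d,\eps)&\asymp\frac{d^{1+1/\alpha}}{\eps^{1/\alpha}L^2}+\frac{d^{2-2\alpha}}{\eps^2}
&&\text{if }\alpha<1,\\
\sup_d\,n_T(d,\eps)&\asymp\frac{\eps^{-2/(\alpha-1)}}{\log^4(1/\eps)}+\frac1{\eps^2}
&&\text{if }\alpha>1.
\end{align*}
\end{theorem}

In each of the four formulas we denote the first summand by $B_1$ and the second by $B_2$. For $\alpha<1$ and constant accuracy, the R\'enyi entropy is cheaper than the Tsallis entropy by a factor $\log^{2\alpha}d$.

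The law $P_{nx}$ does not see zero eigenvalues. Hence $d$ may be replaced everywhere by a known bound on the rank of $\rho$. The constants are not claimed to be uniform in $\alpha$.

\subsection{Earlier work}

Acharya, Issa, Shende and Wagner \cite{AISW} solved Problem~\ref{prob} for R\'enyi entropies of integer order $\alpha\ge2$ and left a polynomial gap for the other orders. The von Neumann entropy, which corresponds to $\alpha=1$, was settled by Wang \cite{Wang} and by Z.~Chen, Gao and Wang \cite{CGW}.

For non-integer orders the best previous upper bounds are those of K.~Chen and Wang \cite{CW26}. They are the formulas of Theorem~\ref{thm:main}, and the first formula of Theorem~\ref{thm:tsallis}, with $L$ replaced by $1$. For Tsallis entropies with $\alpha>1$ the same authors obtained $\eps^{-2/(\alpha-1)}+\eps^{-2}$ up to logarithms \cite{CW25}. Wang \cite{Wang} proved that these bounds are optimal up to polylogarithmic factors.

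Our upper bounds gain an unbounded factor whenever $d\to\infty$ and $B_1$ dominates, and our lower bounds show that no further gain is possible. The overall plan, polynomial approximation against moment matching, goes back to the classical case \cite{JVHW,WY}. Bounding the variance by an effective dimension follows \cite{CGW}, and hiding a random eigenvalue in a flat block follows \cite{Wang}.

The new point for $\alpha<1$ is that $F$ itself bounds the effective dimension. To exploit this, the estimator has to choose its resolution from the data, and the matching lower bound uses a flat block which may be much smaller than $d$.

\subsection{Contents of this article}

Section~\ref{sec:ingr} proves Theorem~\ref{thm:var} and collects the tools. Section~\ref{sec:toy} treats the upper bounds for Tsallis entropies, where one choice of parameters suffices. Section~\ref{sec:upper} proves the upper bounds in Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves all the lower bounds.

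\section{Ingredients of the proof of the main result}\label{sec:ingr}

\subsection{Products of two cycles}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Given $N$, the expectation of $\Sigma_k\Sigma_l$ is $\Tr(Z_kZ_l\rho^{\otimes N})$. We sort the pairs of sequences in $Z_kZ_l$ by the number $m$ of their common entries. Each pattern of coincidences is realized in $N(N-1)\cdots(N-k-l+m+1)$ ways, and this number has mean $n^{k+l-m}$. The term $m=0$ equals $\E\Sigma_k\,\E\Sigma_l$.

For $m\ge1$, label the common entries by $1,\dots,m$ in all $m!$ ways. The positions of these labels in the first sequence are encoded by three pieces of data:
\begin{itemize}
\item the long cycle $\sigma_1$ which records their cyclic order;
\item the numbers $u_r\ge0$ of unlabeled entries which cyclically follow the label $r$, with $\sum_ru_r=k-m$;
\item one of $k$ starting points.
\end{itemize}
The second sequence is encoded likewise by $\sigma_2$, numbers $v_r$ and one of $l$ starting points.

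The product of the two cycles leads from $r$ to $\sigma_1\sigma_2(r)$ through $v_r+u_{\sigma_2(r)}$ unlabeled entries. Points outside both sequences are fixed, and each contributes $\sum_jx_j=1$ to \eqref{eq:trace}. So the trace equals
\[
\sum_\phi\prod_{r=1}^m x_{\phi(r)}^{1+v_r+u_{\sigma_2(r)}},
\]
with $\phi$ constant on the cycles of $\sigma_1\sigma_2$.

Summing over $u$ and the starting point gives $k\,h_{k-m}(x_{\phi(1)},\dots,x_{\phi(m)})$, where $h$ is the complete symmetric polynomial. This is the divided difference of $(t^k)'$ at these points. The same holds for $v$ and $t^l$, and bilinearity proves the formula for polynomials $f$.

For power series, note that $|\Sigma_k|\le N(N-1)\cdots(N-k+1)$. Therefore
\[
\E\,\Sigma_k^2\le\sum_m\binom km^2m!\,n^{2k-m}\le4^kk!\,n^{2k}.
\]
Thus $\sum_k|a_k|\,\|\Sigma_k\|_2/n^k<\infty$. All terms in the expansion of the covariance of $\Sigma_k$ and $\Sigma_l$ are nonnegative, so the sums may be rearranged.
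\end{proof}

\begin{lemma}\label{lem:count}
Let $X_1,\dots,X_d\in[0,1]$ have sum $s$. If each summand of $V_m$ is at most $M\prod_rX_{\phi(r)}$, then
\[
V_m\le\frac{M\,(s+m)^m}{m\,n^m}.
\]
\end{lemma}

\begin{proof}
The sum over $\phi$ is at most $Ms^{|C(\sigma_1\sigma_2)|}$. By conjugation, each of the $(m-1)!$ choices of $\sigma_1$ contributes equally. Hence
\[
V_m\le\frac{M}{m\,n^m}\sum_j\kappa_{m,j}\,s^j,
\]
where $\kappa_{m,j}$ counts the factorizations of $(1,\dots,m)$ into a permutation with $j$ cycles and a long cycle. By \cite{DFS}, $\kappa_{m,j}$ is the coefficient of the free cumulant $R_{j+1}$ in the Kerov polynomial $K_m$. It is at most the number of permutations with $j$ cycles, so the last sum is at most $s(s+1)\cdots(s+m-1)$.
\end{proof}

\subsection{An entire substitute for $t^\alpha$}

Let $\gamma_\omega(t)=\cos(\omega\sqrt t)$, which is an entire function of $t$. Let $Q$ be the Taylor polynomial of the cosine of degree $2\lfloor\alpha\rfloor$, and put
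\[
\beta=\int_0^\infty\big(\cos\omega-Q(\omega)\big)\,\omega^{-1-2\alpha}\,d\omega .
\]
The integral converges because $\alpha$ is not an integer. It is nonzero because $\cos-Q$ has constant sign. For $\delta>0$ and $\Omega=\delta^{-1/2}$ define
\begin{equation}\label{eq:f}
f_\delta(t)=\frac1\beta\sum_{k\ge0}\frac{(-1)^k\,\Omega^{2k-2\alpha}}{(2k)!\,(2k-2\alpha)}\,t^k .
\end{equation}
Substitute $\omega\sqrt t$ for $\omega$ in the definition of $\beta$ and split the integral at $\Omega$. The integral of $\gamma_\omega(t)-Q(\omega\sqrt t)$ over $(0,\Omega)$ gives the terms of \eqref{eq:f} with $k>\alpha$. The integral of $-Q(\omega\sqrt t)$ over $(\Omega,\infty)$ gives those with $k<\alpha$. Therefore
\begin{equation}\label{eq:tail}
f_\delta(t)=t^\alpha-\frac1\beta\int_\Omega^\infty\gamma_\omega(t)\,\omega^{-1-2\alpha}\,d\omega
\qquad(t\ge0).
\end{equation}
Our basic estimator is $\widehat F_\delta=\widehat{f_\delta}$. Theorem~\ref{thm:var} applies to it.

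\subsection{Divided differences}

\begin{lemma}\label{lem:cos}
For $m\ge1$ and $t_1,\dots,t_m\ge0$,
\[
\big|\gamma_\omega'[t_1,\dots,t_m]\big|\le
m\,e^m\Big(\frac\omega m\Big)^m\prod_{r=1}^m\max\Big(\frac{m^2}{\omega^2},\,t_r\Big)^{-1/2}.
\]
\end{lemma}

\begin{proof}
For $m=1$ this follows from $|\sin y|\le\min(1,|y|)$. For $m\ge2$ put $v=m/\omega$ and use the Cauchy formula on the parabola $t=w^2$, where $w\in\mathbb R+iv$. This parabola surrounds $[0,\infty)$, and on it $|\sin\omega w|\le e^m$. Thus
\[
\big|\gamma_\omega'[t_1,\dots,t_m]\big|\le\frac{\omega e^m}{2\pi}\int\frac{|dw|}{\prod_r|w^2-t_r|}.
\]
Of the two numbers $|w\pm\sqrt{t_r}|$, the larger is at least $\max(v,\sqrt{t_r})$. The smaller, call it $\mu_r(w)$, satisfies $\mu_r\ge v$ and $\int\mu_r^{-2}\,|dw|\le2\pi/v$. The Cauchy--Schwarz inequality applied to two of the factors gives $\int\prod_r\mu_r^{-1}\,|dw|\le2\pi v^{1-m}$. Since $\omega v=m$, the claim follows.
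\end{proof}

\begin{lemma}\label{lem:low}
For $1\le m\le2\alpha$ and $t_1,\dots,t_m\ge0$,
\[
t_1\cdots t_m\;f_\delta'[t_1,\dots,t_m]^2\le C\big(\max_rt_r+\delta\big)^{2\alpha-m}.
\]
\end{lemma}

\begin{proof}
Put $g(w)=f_\delta(w^2)$ and $u_r=\sqrt{t_r}$. Integrating over a large circle,
\[
f_\delta'[t_1,\dots,t_m]=\frac1{4\pi i}\oint\frac{g'(w)\,dw}{\prod_r(w^2-u_r^2)} .
\]
We have $\frac{2u}{w^2-u^2}=\frac1{w-u}-\frac1{w+u}$. So $u_1\cdots u_m\,f_\delta'[t_1,\dots,t_m]$ is $2^{-m-1}$ times a signed sum of the $2^m$ numbers $g'[\pm u_1,\dots,\pm u_m]$. By the mean value theorem for divided differences, it suffices to show that
\[
|g^{(m)}(u)|\le C(u^2+\delta)^{\alpha-m/2}\qquad(u\in\mathbb R).
\]
For $m<2\alpha$ this follows by differentiating \eqref{eq:tail}. If $m=2\alpha$, then $m$ is odd and \eqref{eq:f} gives $g^{(m)}(u)=\pm\beta^{-1}\int_0^{\Omega u}y^{-1}\sin y\,dy$, which is bounded.
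\end{proof}

\subsection{Bias and variance}

The \emph{effective dimension} of $\rho$ at scale $\tau$ is $s(\tau)=\sum_j\min(1,x_j/\tau)$. It decreases with $\tau$, while $\tau s(\tau)$ increases. Moreover
\begin{equation}\label{eq:s}
s(\tau)\le\min(d,1/\tau),\qquad\text{and}\qquad s(\tau)\le F\tau^{-\alpha}\quad\text{if }\alpha<1 .
\end{equation}

\begin{proposition}\label{prop:bv}
The estimator $\widehat F_\delta$ has the following properties.
\begin{enumerate}
\item[(a)] $|\E\widehat F_\delta-F|\le Cd\delta^\alpha$. If $\alpha>1$, then also $|\E\widehat F_\delta-F|\le C\delta^{\alpha-1}$.
\item[(b)] Let $m\le2\alpha$ and $G=\sum_j(x_j+\delta)^\alpha$. Then
\[
V_m\le C\,n^{-m}d^{m-1}\max(1,d^{m/\alpha-1})\,G^{2-m/\alpha}.
\]
\item[(c)] If $m\le2\alpha$ and $\delta\le1$, then $V_m\le Cn^{-m}(1+\delta^{2\alpha-2m})$.
\item[(d)] Let $\Lambda\ge1$ and $\tau=\Lambda^2\delta$. If
\begin{equation}\label{eq:cond}
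n\tau\ge256e^2\big(s(\tau)+\Lambda\big),
\end{equation}
then $\sum_{m>2\alpha}V_m\le Ce^\Lambda\delta^{2\alpha}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:tail},
\[
f_\delta(t)-f_\delta(0)-t^\alpha=\frac1\beta\int_\Omega^\infty\big(1-\gamma_\omega(t)\big)\,\omega^{-1-2\alpha}\,d\omega .
\]
Use $0\le1-\gamma_\omega(t)\le\min(2,\omega^2t)$ and sum over $t=x_j$.

(b) Lemma~\ref{lem:low} gives $V_m\le Cn^{-m}d^{m-1}\sum_j(x_j+\delta)^{2\alpha-m}$. For $p\ge0$ and positive $y_j$ one has $\sum_jy_j^p\le\max(1,d^{1-p})(\sum_jy_j)^p$. Apply this with $p=2-m/\alpha$ and $y_j=(x_j+\delta)^\alpha$.

(c) By \eqref{eq:tail}, $f_\delta=f_1+\beta^{-1}\int_1^\Omega\gamma_\omega\,\omega^{-1-2\alpha}\,d\omega$. Lemma~\ref{lem:cos} bounds $\gamma_\omega'[t_1,\dots,t_m]$ by $C\omega^{2m}$. As $m\ne\alpha$, we get $|f_\delta'[t_1,\dots,t_m]|\le C(1+\delta^{\alpha-m})$ for $t_r\in[0,1]$. Finally, $\sum_\phi\prod_rx_{\phi(r)}\le1$.

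(d) Let $m>2\alpha$. Only the terms of \eqref{eq:f} with $k\ge m$ contribute to the divided difference, so
\[
f_\delta'[t_1,\dots,t_m]=\frac1\beta\int_0^\Omega\gamma_\omega'[t_1,\dots,t_m]\,\omega^{-1-2\alpha}\,d\omega .
\]
For $\omega\le\Omega$ we have $m^2/\omega^2\ge m^2\delta$. Hence Lemma~\ref{lem:cos} bounds the absolute value of this expression by
\[
C\,m\,e^m\,\delta^\alpha\,(m^2\delta)^{-m/2}\prod_r\max(m^2\delta,t_r)^{-1/2}.
\]
Lemma~\ref{lem:count} with $X_j=\min\big(1,x_j/(m^2\delta)\big)$ now gives
\[
V_m\le C\delta^{2\alpha}\,m\,q_m^m,
\qquad
q_m=\frac{\Lambda^2}{m^2}\cdot\frac{e^2\big(s(m^2\delta)+m\big)}{n\tau}.
\]
If $m\le\Lambda$, then $s(m^2\delta)+m\le(\Lambda/m)^2\big(s(\tau)+\Lambda\big)$. By \eqref{eq:cond}, $q_m^m\le\big(\Lambda/(4m)\big)^{4m}\le e^{\Lambda/e}$. If $m>\Lambda$, then $s(m^2\delta)+m\le(m/\Lambda)\big(s(\tau)+\Lambda\big)$, so $q_m\le1/256$. Thus $\sum_mm\,q_m^m\le\Lambda^2e^{\Lambda/e}+1\le Ce^\Lambda$.
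\end{proof}

\subsection{Hiding eigenvalues next to a rectangle}

The next statement is a Poisson version of the moment encoding of \cite{Wang}. We need the size $D$ and the height $b$ of the flat block to be free parameters, so we give a proof.

\begin{proposition}\label{prop:hide}
Let $\nu_0,\nu_1$ be probability measures on $[0,\tau]$ whose moments agree up to order $K$. Let $0<b\le\tau$, let $D\ge2$ be an integer, and suppose that
\begin{equation}\label{eq:hide}
n\le\frac{Db}{4\tau^2}.
\end{equation}
For $i\in\{0,1\}$, let the random vector $x^{(i)}$ consist of $p$ independent entries with law $\nu_i$, of $D-1$ entries equal to $b$, and of some further nonnegative constants which do not depend on $i$. Then the total variation distance between $\E P_{nx^{(0)}}$ and $\E P_{nx^{(1)}}$ is at most $p\,2^{-K}$.
\end{proposition}

\begin{proof}
Let $c_{\lambda\mu}^\xi$ be the Littlewood--Richardson coefficients. The identity $s_\xi(a\cup a')=\sum c^\xi_{\lambda\mu}s_\lambda(a)s_\mu(a')$ shows that $P_{a\cup a'}$ is the image of $P_a\otimes P_{a'}$ under the Markov kernel
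\[
(\lambda,\mu)\mapsto\xi\quad\text{with probability}\quad
\frac{c^\xi_{\lambda\mu}\dim\xi}{\binom{|\xi|}{|\lambda|}\dim\lambda\,\dim\mu}.
\]
So appending independent entries cannot increase the distance. By changing the $p$ random entries one at a time, we reduce to the case of $p=1$ and no further entries.

Write $a_y=n(y,b,\dots,b)\in\mathbb R^D$ and $P_y=P_{a_y}$. For a uniformly random unit vector $v\in\mathbb C^D$ put $A_y=n\big(bI+(y-b)vv^*\big)$. The operator $\E A_y^{\otimes N}$ commutes with $U(D)$ and with $\Sym(N)$. Hence it acts on the component $\lambda$ as the scalar $s_\lambda(a_y)/s_\lambda(1^D)$. If $A'_{y'}$ is built from an independent vector $v'$, it follows that
\[
\sum_{|\lambda|=N}\dim\lambda\;\frac{s_\lambda(a_y)\,s_\lambda(a_{y'})}{s_\lambda(1^D)}=\E\big(\Tr A_yA'_{y'}\big)^N .
\]
Divide by $N!\,(nb)^N$, sum over $N$, and use $\E|\langle v,v'\rangle|^{2m}=m!/\big(D(D+1)\cdots(D+m-1)\big)$. We obtain
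\begin{align*}
\sum_\lambda\frac{P_y(\lambda)P_{y'}(\lambda)}{P_b(\lambda)}
&=\E\exp\Big(\frac nb(y-b)(y'-b)\,|\langle v,v'\rangle|^2\Big)\\
&=\sum_{m\ge0}\frac{(n/b)^m(y-b)^m(y'-b)^m}{D(D+1)\cdots(D+m-1)},
\end{align*}
where $\lambda$ runs over the diagrams with at most $D$ rows.

Integrate both $y$ and $y'$ against $\nu_0-\nu_1$. The terms with $m\le K$ vanish, and $|y-b|\le\tau$. By the Cauchy--Schwarz inequality and \eqref{eq:hide},
\[
\Big\|\int P_y\,d(\nu_0-\nu_1)(y)\Big\|_1^2\le4\sum_{m>K}\Big(\frac{n\tau^2}{Db}\Big)^m\le4^{1-K}.
\]
The total variation distance is half of this $\ell^1$ norm.
\end{proof}

\subsection{Measures with equal moments}

\begin{lemma}\label{lem:mom}
There are $c_1>0$ and $C_1\ge1$, depending only on $\alpha$, with the following property. For each $K\ge1$ there exist probability measures $\nu_0,\nu_1$ on $[0,K^2]$ whose moments agree up to order $K$ and which satisfy
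\[
\Big|\int y^\alpha\,d(\nu_0-\nu_1)\Big|\ge c_1,\qquad
\int(y^2+y^{2\alpha})\,d\nu_i\le C_1\quad(i=0,1).
\]
\end{lemma}

\begin{proof}
Let $r=\lceil2\alpha\rceil+3$ and
\[
\Pi(y)=y\prod_{i=1}^r\Big(y-\frac i{2r}\Big)\prod_{j=1}^K\Big(1-\frac y{j^2}\Big).
\]
Give each root $y$ of $\Pi$ the weight $w(y)=1/\Pi'(y)$. The resulting signed measure annihilates all polynomials of degree at most $K$.

For $0\le y\le1/2$ the last product lies between $1-\pi^2/12$ and $1$. So the weights of the $r+1$ smallest roots are bounded by $C$, and $|w(0)|\ge1$. For the other roots we use
\[
\prod_{l\le K,\ l\ne j}\Big|1-\frac{j^2}{l^2}\Big|=\frac{(K-j)!\,(K+j)!}{2\,K!^2}\ge\frac12,
\]
which gives $|w(j^2)|\le Cj^{-2r}$. Hence $\sum_y|w(y)|\,(1+y^2+y^{2\alpha})\le C$.

Write $\sum_yw(y)y^\alpha$ as a contour integral of $y^\alpha/\Pi(y)$ around the positive roots, and move the contour onto the negative half-line. Since $\Pi$ has constant sign there,
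\[
\Big|\sum_yw(y)y^\alpha\Big|
=\frac{|\sin\pi\alpha|}\pi\int_0^\infty\frac{t^\alpha\,dt}{|\Pi(-t)|}
\ge\frac{|\sin\pi\alpha|}\pi\int_0^\infty\frac{t^{\alpha-1}\,dt}{(1+t)^r\,e^{\pi^2t/6}}\ge c.
\]
The positive and negative parts of $w$ have the same mass, which lies between $1$ and $C$. Normalize them to get $\nu_0$ and $\nu_1$.
\end{proof}

\section{Toy example: estimating Tsallis entropies}\label{sec:toy}

In this section and the next, $0<\eps\le1/2$. We first choose a small constant $\eta\in(0,1)$, then a large constant $A$, and take $n=A(B_1+B_2)$. The constants $C$ do not depend on $\eta$ or $A$. Multiplying $\eps$ by a constant does not change the order of $B_1+B_2$. So for Theorem~\ref{thm:tsallis} it is enough to estimate $F$ within $\eps$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:tsallis}]
Let $\alpha<1$. Take $\delta=(\eta\eps/d)^{1/\alpha}$ and $\Lambda=L$. Since $s(\tau)+L\le2d$, condition \eqref{eq:cond} holds for large $A$. By Proposition~\ref{prop:bv}, the bias is at most $C\eta\eps$ and $\sum_{m>2\alpha}V_m\le C\eta^2\eps^2$.

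The only possible index $m\le2\alpha$ is $m=1$, and it occurs when $\alpha\ge1/2$. We have $G\le F+d\delta^\alpha\le2d^{1-\alpha}$, so part (b) gives $V_1\le Cd^{2-2\alpha}/n\le C\eps^2/A$. Chebyshev's inequality shows that $|\widehat F_\delta-F|\le\eps$ with probability at least $0.9$.

Let $\alpha>1$. Take $\delta=(\eta\eps)^{1/(\alpha-1)}$ and $\Lambda=\log(e/\delta)$. For large $A$ we have $n\ge\delta^{-2}\Lambda^{-4}$. Condition \eqref{eq:cond} also holds, because $s(\tau)\le1/\tau$ and $\Lambda\tau=\Lambda^3\delta\le C$. The bias is at most $C\delta^{\alpha-1}=C\eta\eps$, and $\sum_{m>2\alpha}V_m\le C\delta^{2\alpha-1}\le C\eta^2\eps^2$. Part (c) gives $V_1\le C/n$, and for $2\le m\le2\alpha$ it gives
\[
V_m\le\frac Cn+C\delta^{2\alpha}\Lambda^{4m}\le\frac{C\eps^2}A+C\eta^2\eps^2 .
\]
We conclude as before. None of these estimates involves $d$.
\end{proof}

\section{Estimating R\'enyi entropies}\label{sec:upper}

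It is now enough to find $\widehat F$ such that $|\widehat F-F|\le\eps F$ with probability at least $0.9$. In both cases below we take $\Lambda=L$.

\subsection{Orders larger than one}

Here $F\ge d^{1-\alpha}$. Take $\delta=\eta\eps^{1/\alpha}/d$, so that $d\delta^\alpha\le\eta^\alpha\eps F$ and $G\le CF$. By \eqref{eq:s} and the inequality $L^3\le Cd$,
\[
s(\tau)+L\le\frac{Cd}{\eta\,(1+\eps^{1/\alpha}L^2)},\qquad\text{where }\tau=\frac{\eta\,\eps^{1/\alpha}L^2}d .
\]
So \eqref{eq:cond} holds for large $A$. The bias is at most $C\eta^\alpha\eps F$, and $\sum_{m>2\alpha}V_m\le C\eta^{2\alpha}\eps^2F^2$.

Let $m\le2\alpha$. Proposition~\ref{prop:bv}(b) and the bound $F^{-m/\alpha}\le d^{m-m/\alpha}$ give
\[
\frac{V_m}{F^2}\le\frac{C\max(d^{2m-1-m/\alpha},\,d^{2m-2})}{n^m}\le\frac{C\,d^{2m-1-1/\alpha}}{n^m}.
\]
Put $\theta=(2\alpha-m)/(2\alpha-1)\in[0,1]$, so that $2\theta+(m-\theta)/\alpha=2$. We have $n^m\ge A^mB_1^{m-\theta}B_2^\theta$ and $B_1\ge d^2/(2\eps^{1/\alpha}L^4)$. Therefore
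\[
\frac{V_m}{F^2}\le\frac{C\eps^2}{A^m}\,(2L^4)^{m-\theta}\,d^{-(1-\theta)(1+1/\alpha)} .
\]
For $m=1$ we have $\theta=1$, and the last two factors equal $1$. For $m\ge2$ we have $\theta<1$, and their product is bounded. So $V_m\le C\eps^2F^2/A$ in every case. By Chebyshev's inequality, $\widehat F=\widehat F_\delta$ has the required accuracy.

\subsection{Orders smaller than one}

Now $1\le F\le d$. No single $\delta$ is covered by our estimates for all states: a large $\delta$ gives too much bias when $F$ is small, and a small $\delta$ may violate \eqref{eq:cond} when $F$ is large. We therefore scan the scales from coarse to fine, in the spirit of Lepski's method \cite{Lepski}.

For integers $0\le j\le\log_2d$ put
\[
\delta_j=(\eta\eps2^j/d)^{1/\alpha},\qquad\tau_j=L^2\delta_j,\qquad\widehat F_j=\widehat F_{\delta_j}.
\]
All the $\widehat F_j$ are computed from the same diagram $\lambda$. Let $J$ be the largest $j$ with $\widehat F_j\ge2^{j-1}$, or $J=0$ if there is none. We output $\widehat F=\widehat F_J$.

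Let $j_0=\lfloor\log_2F\rfloor$ and consider $j\ge j_0$, so that $F\le2^{j+1}$. By \eqref{eq:s},
\[
s(\tau_j)+L\le\min\Big(d,\frac{2d}{\eta\eps L^{2\alpha}}\Big)+L\le\frac{Cd}{\eta\,(1+\eps L^{2\alpha})}.
\]
Since $\tau_j\ge L^2(\eta\eps/d)^{1/\alpha}$, condition \eqref{eq:cond} holds for all these $j$ once $A$ is large.

The bias of $\widehat F_j$ is at most $C\eta\eps2^j$, which is at most $\eps2^j/16$ for small $\eta$. Part (d) gives $\sum_{m>2\alpha}V_m\le C\eta^2\eps^24^j/d$. If $\alpha\ge1/2$, then $G\le3\cdot2^j$, and part (b) gives
\[
V_1\le\frac{C\,d^{1/\alpha-1}\,4^j\,2^{-j/\alpha}}n\le\frac{C\eps^24^j\,2^{-j/\alpha}}A .
\]
Hence
\[
\mathbb P\Big(|\widehat F_j-F|>\frac{\eps2^j}8\Big)\le C\Big(\frac{\eta^2}d+\frac{2^{-j/\alpha}}A\Big).
\]
There are at most $d$ values of $j$, so these probabilities sum to at most $C(\eta^2+1/A)\le0.1$.

Suppose that none of these events occurs. Then $\widehat F_{j_0}\ge2^{j_0}-2^{j_0}/8\ge2^{j_0-1}$, so $J\ge j_0$. Consequently $2^{J-1}\le\widehat F_J\le F+2^J/8$, which gives $2^J\le4F$. Thus $|\widehat F_J-F|\le\eps2^J/8\le\eps F$. This completes the proof of the upper bounds in Theorem~\ref{thm:main}.

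\section{Lower bounds}\label{sec:lower}

Let $n_0$ denote the optimal number of copies in any one of the four problems.

\subsection{Two diagonal states}

These arguments are classical. Two diagonal states whose diagonals are at $\chi^2$-distance $q$ cannot be distinguished with probability $2/3$ from fewer than $c/q$ copies. In this subsection $C$ is chosen so that the two entropies being compared differ by more than $2\eps$, and $\eps_0$ is small.

Comparing $\diag(1-t,t)$ at $t=1/4$ and at $t=1/4+C\eps$ gives $n_0\ge c\eps^{-2}$. For $\alpha<1$, comparing $t=C\eps^{1/\alpha}$ with $t=0$ gives $n_0\ge c\eps^{-1/\alpha}$. These two bounds settle every bounded range of $d$, as well as the term $B_2$ for Tsallis entropies with $\alpha>1$. From now on $d$ is large.

Put $t_0=(d-1)^{-|1-1/\alpha|}$, which tends to $0$ as $d\to\infty$. Consider the following spectra:
\begin{align*}
\alpha>1:&\quad\Big(t,\tfrac{1-t}{d-1},\dots,\tfrac{1-t}{d-1}\Big),&F&=t^\alpha+(1-t)^\alpha t_0^\alpha;\\
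\alpha<1:&\quad\Big(1-t,\tfrac t{d-1},\dots,\tfrac t{d-1}\Big),&F&=(1-t)^\alpha+(t/t_0)^\alpha .
\end{align*}
In both cases $\frac{d}{dt}\log F\ge c/t_0$ on $[t_0,2t_0]$. The parameters $t_0$ and $t_0(1+C\eps)$ give $\chi^2$-distance $O(t_0\eps^2)$. Hence $n_H\ge c/(t_0\eps^2)\ge cB_2$.

In the second family $\frac{dF}{dt}\ge c\,d^{1-\alpha}$ on $[1/4,1/2]$. Comparing $t=1/4$ with $t=1/4+C\eps d^{\alpha-1}$ gives $n_T\ge cB_2$ for $\alpha<1$. So in all four problems
\begin{equation}\label{eq:B2}
n_0\ge cB_2 .
\end{equation}

\subsection{Two random multirectangular spectra}

It remains to prove that $n_0\ge cB_1$ for large $d$. Let $A\ge1$ be a large constant, to be fixed below. With $C_1$ as in Lemma~\ref{lem:mom}, put $c_2=C_1^{-1/2}$ and assume that $A\eps_0\le c_2^\alpha$.

For Tsallis entropies with $\alpha>1$ we are free to choose the dimension, and we take $d=\lfloor(A\eps)^{-1/(\alpha-1)}\rfloor$. It is large when $\eps_0$ is small. In all cases set
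\[
K=\lceil2L\rceil,\qquad p=\lfloor d/3\rfloor,\qquad\tau=K^2\delta,
\]
and choose the remaining parameters from the table.
\[
\begin{array}{l|c|c|c|c}
&\delta&D&b&\Theta\\\hline
H,\ \alpha>1&(A\eps)^{1/\alpha}/d&p&\min(\tau,1/d)&d^{1-\alpha}\\
T,\ \alpha>1&c_2/d&p&\min(\tau,1/d)&1\\
H,\ \alpha<1&(A\eps/d)^{1/\alpha}&\min(p,\lfloor\tau^{-\alpha}\rfloor)&\tau&1\\
T,\ \alpha<1&(A\eps/d)^{1/\alpha}&p&\tau&1
\end{array}
\]
Substitution shows that in every row
\begin{equation}\label{eq:B1}
Db/\tau^2\asymp B_1,
\end{equation}
with constants which may depend on $A$.

Take $\nu_0,\nu_1$ from Lemma~\ref{lem:mom}. For $i\in\{0,1\}$ let $x=x^{(i)}$ consist of the following entries:
\begin{itemize}
\item $p$ independent entries $\delta Y$, where $Y$ has law $\nu_i$;
\item $D-1$ entries equal to $b$;
\item constant entries chosen so that $\E|x|=1$, namely $p$ equal entries if $\alpha>1$ and a single entry if $\alpha<1$;
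\item zeros, up to length $d$.
\end{itemize}
For large $d$ each of the first two groups has expected mass at most $1/3$, so this is possible. The constant entries do not depend on $i$, because $\nu_0$ and $\nu_1$ have the same mean.

Write $\Phi=\sum_jx_j^\alpha$. By Lemma~\ref{lem:mom}, the two means of $\Phi$ differ by
\[
\Delta\ge c_1p\,\delta^\alpha\ge cA\eps\Theta,
\]
while the standard deviation of $\Phi$ is at most $\sqrt{C_1p}\,\delta^\alpha=O(\Delta/\sqrt d)$. The standard deviation of $|x|$ is at most $\sqrt{C_1p}\,\delta=O(d^{-1/2})$. So with probability $1-o(1)$ as $d\to\infty$, we have $1/2\le|x|\le2$, and $\Phi$ is within $\Delta/4$ of its mean. On this event, the four rows of the table give respectively
\begin{equation}\label{eq:Phi}
\Phi\le C\Theta,\qquad\Phi\le Cd^{1-\alpha},\qquad\Phi\le C\Theta,\qquad\Phi\le CL^{2\alpha}.
\end{equation}
The constants here do not depend on $A$, because $A\eps\le1$.

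Put $n=4n_0$. We receive $N$ copies of the state $\rho=U\diag(x/|x|)U^*$, where $U$ is a Haar unitary and $N$ is a Poisson variable with mean $n|x|$. With probability $1-o(1)$ we have $\big|N/n-|x|\big|\le L/\sqrt n$, and in particular $N\ge n_0$.

Run an optimal estimator on $n_0$ of the copies and convert its answer into an estimate $\widetilde F$ of $F(\rho)=\Phi/|x|^\alpha$. With probability at least $2/3-o(1)$,
\[
|\widetilde F-F(\rho)|\le C\eps\Theta .
\]
For R\'enyi entropies this uses the first and third bounds in \eqref{eq:Phi}. Then $\widetilde\Phi=(N/n)^\alpha\widetilde F$ satisfies
\[
|\widetilde\Phi-\Phi|\le C\eps\Theta+C\,\Phi L/\sqrt n .
\]
By \eqref{eq:B2} and \eqref{eq:Phi}, the last term is $o(\eps\Theta)$ in each of the four cases.

Now fix $A$ so large that $|\widetilde\Phi-\Phi|<\Delta/4$ for all large $d$. Choosing the mean of $\Phi$ which is nearer to $\widetilde\Phi$ identifies $i$ with probability at least $2/3-o(1)$, under either hypothesis.

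After averaging over $U$, the operator $\rho^{\otimes N}$ is scalar on each isotypic component. So the outcome of any measurement can be simulated from the diagram $\lambda$ alone, without knowing $x$. It follows that $\E P_{nx^{(0)}}$ and $\E P_{nx^{(1)}}$ are at total variation distance at least $1/3-o(1)$.

On the other hand, $p\,2^{-K}\to0$. By Proposition~\ref{prop:hide}, inequality \eqref{eq:hide} must therefore fail for all large $d$, that is,
\[
n_0>\frac{Db}{16\,\tau^2}.
\]
By \eqref{eq:B1} this gives $n_0\ge cB_1$. Together with \eqref{eq:B2}, it completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:tsallis}. \qed

\end{document}
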